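\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\DD}{\mathbb D}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\ci}{\operatorname{ci}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,{\rm d}}
\newenvironment{mypr}{\noindent{\em Proof.}\ }{\hfill$\diamondsuit$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\title{On measures and isomorphic embeddings of $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
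\footnotetext{2020 {\em Mathematics Subject Classification}: Primary 46E15, 46B26, 28C15; Secondary 46B03, 54C35, 03E35.}
\footnotetext{{\em Key words and phrases:} isomorphic embedding, Radon measure, Corson compact, precaliber.}

\begin{abstract}
We prove that if $C(K)$ embeds into $C(L)$ with distortion less than $n+1$, then $K$ is the union of $n$ locally closed sets, each of which is locally a continuous image of a closed subspace of $L$. This extends the theorems of Holszty\'nski and Jarosz to every isomorphic embedding. It follows in ZFC that $C(2^\kappa)$ embeds into $C(L)$ exactly when $L$ maps onto $[0,1]^\kappa$. We also prove a converse for Corson compacta $L$: unless $\omega_1$ is a precaliber of measures, such a finite stratification is the only restriction on the zero-dimensional closed subspaces of $K$ of weight $\omega_1$.
\end{abstract}

\section{Introduction}

Given a compact Hausdorff space $K$, we write $C(K)$ for the Banach space of continuous real functions on $K$, $M(K)$ for its dual space of signed Radon measures, and $P(K)$ for the set of probability measures in $M(K)$. Spaces of measures carry the $weak^*$ topology. The {\em distortion} of an isomorphic embedding $T$ is $\|T\|\cdot\|T^{-1}\|$. As in \cite{Pl13}, $\ci(L)$ is the class of continuous images of closed subspaces of a compact space $L$. This class is stable under closed subspaces and continuous images.

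Our subject is the following question: what does an isomorphic embedding of $C(K)$ into $C(L)$ say about the topology of $K$? Holszty\'nski \cite{Ho66} showed that $K\in\ci(L)$ if the embedding is isometric, and Jarosz \cite{Ja84} showed the same for distortion less than $2$. For arbitrary distortion this fails already when $L$ is a convergent sequence and $K$ consists of two such sequences.

The difficulty is that an embedding associates measures, rather than points, to points. Recovering topological information from measures often depends on the axioms of set theory. For instance, under MA$(\omega_1)$ a compactum with a measure of uncountable Maharam type maps onto $[0,1]^{\omega_1}$ (Fremlin \cite{Fr97}), while under CH it need not (Haydon \cite{Ha78}). Marciszewski and Plebanek \cite{MP12} adapted Fremlin's method, and calibers of measures, to study measures on Rosenthal compacta in ZFC. In \cite{MP10} they used properties of measures to prove that a Rosenthal compactum $K$ is Corson compact whenever $C(K)$ embeds into $C(L)$ with $L$ Corson compact.

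The closest general results on our question are due to Plebanek:
\begin{enumerate}
\item[(1)] if there is a {\em positive} embedding of $C(K)$ into $C(L)$, then $K$ has a finite chain of closed subsets whose successive differences are locally in $\ci(L)$, see \cite{Pl13};
\item[(2)] if there is an isomorphism of $C(K)$ {\em onto} $C(L)$, then $K$ has a $\pi$-base of sets with closures in $\ci(L)$, see \cite{Pl15}.
\end{enumerate}
For an arbitrary embedding $T$ he proved that each point of $K$ is a large atom of some measure $T^*\delta_y$. He deduced that, if $2^{\omega_1}>\mathfrak c$, then $C(2^{\omega_1})$ embeds into no $C(L)$ with $L$ Corson compact, and asked whether this holds in ZFC \cite[Section 3]{Pl15}. For metrizable $K$ see Rondo\v{s} and Sobota \cite{RS24}.

Our main result, Theorem \ref{main}, says that the conclusion of (1) holds for {\em every} isomorphic embedding. The chain has length $n$ if the distortion is less than $n+1$, and the case $n=1$ is Jarosz's theorem. Consequently (2) holds for all embeddings, and for all closed subspaces of $K$. In section 3 we deduce that $C(2^\kappa)$ embeds into $C(L)$ if and only if $L$ maps onto $[0,1]^\kappa$, which answers Plebanek's question. We also show that countable determinacy of all measures, the property studied in \cite{MP12}, passes from $L$ to $K$.

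Theorem \ref{conv} is a converse for the class of Corson compacta. Suppose that $\omega_1$ is not a precaliber of measures. Then every zero-dimensional compactum of weight $\omega_1$ that is not excluded by Theorem \ref{main} lies in some $K$ such that $C(K)$ is isomorphic to $C(L)$ with $L$ Corson compact. For example, the ordinal interval $[0,\alpha]$ lies in such a $K$ precisely when $\alpha<\omega_1^{\,\omega}$. In particular $K$ need not be Corson compact (see \cite{AMN} and \cite{Ko07} for this question); what the theorem adds is an exact description of the possible failure. We have not proved the converse for larger weights or in positive dimension. Its proof is given in section 5.

Let us comment on the method. As in \cite{Ja84}, \cite{Pl13} and \cite{Pl15}, we study atoms of the measures $T^*\delta_y$, and the idea of stabilizing a lower semicontinuous function comes from \cite{Pl15}. There, surjectivity of $T$ provides a continuous choice of measures on $L$ representing the points of $K$. We make no choice at all. Instead we minimize, over all measures representing $x$, the mass that has to cancel away from $x$, and we stratify $K$ by the value of this minimum.

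\section{Measures representing points}

In this section we fix a linear operator $T:C(K)\to C(L)$ such that
\[\|f\|\le\|Tf\|\le D\|f\|\quad\mbox{for } f\in C(K).\]
Let $Z=L\times\{-1,1\}$, and put $\nu_z=s\cdot T^*\delta_y$ for $z=(y,s)\in Z$. The mapping $z\mapsto\nu_z\in M(K)$ is continuous, $\|\nu_z\|\le D$, and $\max_z\nu_z(f)\ge\|f\|$ for every $f\in C(K)$.

For an open set $U\sub K$, the positive part of a measure $\nu$ satisfies
\[\nu^+(U)=\sup\{\nu(g): g\in C(K),\ 0\le g\le1,\ \supp g\sub U\}.\]
Hence $z\mapsto\nu_z^+(U)$ is lower semicontinuous on $Z$. So is the function $(x,z)\mapsto\nu_z^+(U\sm\{x\})$ on $K\times Z$, because $x\notin\supp g$ is an open condition. For $\lambda\in P(Z)$ we write
\[m_\lambda(U)=\int_Z\nu_z^+(U)\dd\lambda(z).\]
Integration against a Radon measure commutes with suprema of upward directed families of nonnegative lower semicontinuous functions. Therefore $\lambda\mapsto m_\lambda(U)$ is lower semicontinuous on $P(Z)$, and for every $x\in K$
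\begin{equation}\label{sup}
m_\lambda(K\sm\{x\})=\sup\{m_\lambda(K\sm\ol V): V \mbox{ open},\ x\in V\}.
\end{equation}
The measures representing a point $x\in K$ are the members of
\[\Lambda(x)=\Big\{\lambda\in P(Z):\int_Z\nu_z(f)\dd\lambda(z)=f(x)\mbox{ for all } f\in C(K)\Big\}.\]
Clearly the set $\{(x,\lambda):\lambda\in\Lambda(x)\}$ is closed in $K\times P(Z)$.

\begin{lem}\label{bound}
For every $x\in K$ the set $\Lambda(x)$ is nonempty, and
\[m_\lambda(K\sm\{x\})\le (D-1)/2\quad\mbox{for all }\lambda\in\Lambda(x).\]
\end{lem}

\begin{mypr}
The functionals $\int\nu_z\dd\lambda$, $\lambda\in P(Z)$, form a compact convex set containing every $\nu_z$. If $\delta_x$ were outside this set, the separation theorem would give $f\in C(K)$ with $f(x)>\max_z\nu_z(f)\ge\|f\|$, which is absurd.

Let $\lambda\in\Lambda(x)$ and let $V\ni x$ be open. Take a continuous $g:K\to[0,1]$ with $g(x)=0$ and $g=1$ outside $V$. For every $z$ we have
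\[2\nu_z^+(K\sm\ol V)\le 2\nu_z^+(g)=|\nu_z|(g)+\nu_z(g)\le D-\nu_z(1-g)+\nu_z(g).\]
Integrating, we get $2m_\lambda(K\sm\ol V)\le D-1$, and (\ref{sup}) gives the assertion.
\end{mypr}

We can now define a function $\vf:K\to[0,(D-1)/2]$ by
\[\vf(x)=\inf\{m_\lambda(K\sm\{x\}):\lambda\in\Lambda(x)\}.\]

\begin{lem}\label{local}
If $\vf(x_0)>t$, then there is an open set $W\ni x_0$ such that $m_\lambda(K\sm\ol W)>t$ whenever $x\in W$ and $\lambda\in\Lambda(x)$. Consequently, $\vf$ is lower semicontinuous.
\end{lem}

\begin{mypr}
For open $V\ni x_0$ the set
\[O_V=\{\lambda\in P(Z): m_\lambda(K\sm\ol V)>t\}\]
is open, and it grows when $V$ shrinks. By (\ref{sup}) these sets cover the compact set $\Lambda(x_0)$, so $\Lambda(x_0)\sub O_V$ for a single $V$. The set of those $x$ for which $\Lambda(x)\not\sub O_V$ is a projection of a compact set, so it is closed. Hence $W=\{x\in V:\Lambda(x)\sub O_V\}$ is open, and it is as required.

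It follows that $\vf\ge t$ on $W$. Since $t<\vf(x_0)$ was arbitrary, $\vf$ is lower semicontinuous at $x_0$.
\end{mypr}

\begin{lem}\label{graph}
Let $H\sub W\sub K$, where $H$ is closed and $W$ is open, and let $\eta<1/2$. Suppose that for every $x\in H$ there is $\lambda\in\Lambda(x)$ with $m_\lambda(W\sm\{x\})\le\eta$. Then $H\in\ci(L)$.
\end{lem}

\begin{mypr}
Take a continuous $f:K\to[0,1]$ which is $1$ on $H$ and $0$ outside $W$. Put $\eps=1-2\eta>0$ and
\[G=\{(x,z)\in H\times Z:\ \nu_z(f)-2\nu_z^+(W\sm\{x\})\ge\eps\}.\]
The left side of the inequality is upper semicontinuous, so $G$ is compact. If $x\in H$ and $\lambda$ is given by the assumption, then
\[\int_Z\big(\nu_z(f)-2\nu_z^+(W\sm\{x\})\big)\dd\lambda(z)\ge1-2\eta=\eps.\]
As $\lambda$ is a probability measure, $(x,z)\in G$ for some $z$. Thus $G$ projects onto $H$.

It remains to check that the projection of $G$ into $L$ is one-to-one, for then $G$ is homeomorphic to a closed subspace of $L$. Suppose that $(x,(y,s))$ and $(x',(y,s'))$ are in $G$. Both $s\cdot Tf(y)$ and $s'\cdot Tf(y)$ are positive, so $s=s'$. Write $z=(y,s)$. If $x\ne x'$, then
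\[\nu_z(f)\le\nu_z^+(W)\le\nu_z^+(W\sm\{x\})+\nu_z^+(W\sm\{x'\})\le\nu_z(f)-\eps,\]
which is impossible.
\end{mypr}

\begin{thm}\label{main}
Suppose that $C(K)$ embeds into $C(L)$ with distortion less than $n+1$, where $n\ge1$ is an integer. Then there are closed sets
\[\emptyset=K_0\sub K_1\sub\ldots\sub K_n=K\]
such that $K_1\in\ci(L)$ and, for $i=1,\ldots,n$, every point of $K_i\sm K_{i-1}$ has an open neighbourhood $V$ in $K$ with $\ol V\cap K_i\in\ci(L)$.
\end{thm}

\begin{mypr}
We normalize the embedding as above, with $D<n+1$, and choose numbers $\theta,\eta$ so that
\[\frac{D-1}{2n}<\theta<\eta<\frac12.\]
For $1\le i\le n$ let $K_i=\{x\in K:\vf(x)\le i\theta\}$. These sets are closed by Lemma \ref{local}, and $K_n=K$ by Lemma \ref{bound}. Lemma \ref{graph}, applied to $H=K_1$ and $W=K$, gives $K_1\in\ci(L)$. This settles the case $i=1$.

Let $i\ge2$ and $x_0\in K_i\sm K_{i-1}$. Take $W$ from Lemma \ref{local} for $t=(i-1)\theta$, and an open set $V$ with $x_0\in V\sub\ol V\sub W$. If $x\in\ol V\cap K_i$, then $\vf(x)\le t+\theta$, so $m_\lambda(K\sm\{x\})<t+\eta$ for some $\lambda\in\Lambda(x)$. The sets $W\sm\{x\}$ and $K\sm\ol W$ are disjoint subsets of $K\sm\{x\}$. Hence
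\[m_\lambda(W\sm\{x\})\le m_\lambda(K\sm\{x\})-m_\lambda(K\sm\ol W)<\eta,\]
and $\ol V\cap K_i\in\ci(L)$ by Lemma \ref{graph}.
\end{mypr}

For positive embeddings the length of the chain is logarithmic in the distortion \cite{Pl13}. The following standard embedding shows that in general linear growth cannot be avoided.

\begin{ex}\rm
Let $K$ be the tree of sequences of natural numbers of length at most $m$, with the topology generated by the cones $\{t:s\sub t\}$ and their complements. It is homeomorphic to $[0,\omega^m]$. Put $Tf(\emptyset)=f(\emptyset)$ and $Tf(t)=f(t)-f(t^-)$, where $t^-$ is the predecessor of $t$. The indicators of cones span a dense subspace of $C(K)$, and $T$ sends them to unit vectors. Thus $T$ embeds $C(K)$ into $c_0\sub C(\omega+1)$, with distortion at most $2m+2$.

A member of $\ci(\omega+1)$ has at most one nonisolated point. Hence, for any chain as in Theorem \ref{main}, the second Cantor--Bendixson derivative of $K_i$ lies in $K_{i-1}$. Therefore the length of the chain exceeds $m/2$.
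\end{ex}

\section{Applications to cubes, measures and compact lines}

\begin{cor}\label{pibase}
If $C(K)$ embeds isomorphically into $C(L)$, then every closed set $F\sub K$ has a $\pi$-base of relatively open sets with closures in $\ci(L)$.
\end{cor}

\begin{mypr}
Let $U\ne\emptyset$ be relatively open in $F$, and let $i$ be least such that $U\sub K_i$. Take a point of $U\sm K_{i-1}$ and its neighbourhood $V$ from Theorem \ref{main}. The closure of $U\cap V$ is contained in $\ol V\cap K_i$.
\end{mypr}

By Haydon's example \cite{Ha78}, the existence of a measure of type $\kappa$ on $L$ does not characterize in ZFC the spaces that map onto $[0,1]^\kappa$. The next result gives a characterization in terms of $C(L)$ that is valid for all $\kappa$.

\begin{cor}\label{cube}
For a compact space $L$ and an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item[(i)] $C(2^\kappa)$ embeds isomorphically into $C(L)$;
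\item[(ii)] $L$ maps continuously onto $[0,1]^\kappa$;
\item[(iii)] $C(2^\kappa)$ embeds isometrically into $C(L)$.
\end{enumerate}
Hence, if $C(K)$ embeds isomorphically into $C(L)$ and $K$ maps onto $[0,1]^\kappa$, then so does $L$.
\end{cor}

\begin{mypr}
Every nonempty open subset of $2^\kappa$ contains a copy of $2^\kappa$. So (i) and Corollary \ref{pibase} give $2^\kappa\in\ci(L)$. Then a closed subspace of $L$ maps onto $[0,1]^\kappa$, and (ii) follows from the Tietze theorem.

For $t\in[0,1]^\kappa$ let $\pi_t$ be the product measure on $2^\kappa$ under which the coordinate $\xi$ equals $1$ with probability $t_\xi$. Sending $f$ to the function $t\mapsto\pi_t(f)$ embeds $C(2^\kappa)$ isometrically into $C([0,1]^\kappa)$. Thus (ii) implies (iii), and (iii) trivially implies (i).
\end{mypr}

No Corson compactum maps onto $[0,1]^{\omega_1}$. Hence, in ZFC, $C(2^{\omega_1})$ embeds into no $C(L)$ with $L$ Corson compact.

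A measure $\mu\in P(K)$ is {\em countably determined} if some countable family $\FF$ of closed sets satisfies $\mu(U)=\sup\{\mu(F):F\in\FF,\ F\sub U\}$ for all open $U\sub K$; see \cite{Po82} and \cite{MP12}.

\begin{cor}
Suppose that $C(K)$ embeds isomorphically into $C(L)$. Then every $\mu\in P(K)$ is a countable convex combination of image measures $h_j[\lambda_j]$, where $L_j\sub L$ is closed, $h_j:L_j\to K$ is continuous and $\lambda_j\in P(L_j)$. If all measures on $L$ are countably determined, or if they all have separable supports, then the same is true of $K$.
\end{cor}

\begin{mypr}
A compact subset of $K_i\sm K_{i-1}$ is covered by finitely many members of $\ci(L)$. By regularity, $\mu$ is concentrated on countably many such members. So it is a countable convex combination of measures, each carried by one of them. The first assertion follows, since a Radon measure lifts along any continuous surjection between compacta.

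The support of $\mu$ is the closure of the union of the sets $h_j[\supp\lambda_j]$, which settles the case of separable supports. Suppose that $\FF_j$ witnesses that $\lambda_j$, as a measure on $L$, is countably determined. Then the finite unions of the sets $h_j[F\cap L_j]$, where $j\in\omega$ and $F\in\FF_j$, do the same for $\mu$.
\end{mypr}

A {\em compact line} is a compact linearly ordered space. Mart\'inez-Cervantes and Plebanek \cite{MCP} introduced the free dimension of compacta. They proved that it does not increase under closed subspaces and continuous images, and that it is at most $d$ for a product of $d$ compact lines. They also proved that it exceeds $d$ for a product of $d$ nonmetrizable compacta and one infinite compactum.

\begin{cor}
Let $H_1,\ldots,H_{d+1}$ be nonempty compacta without isolated points, and suppose that for $j\le d$ no nonempty open subset of $H_j$ is metrizable. If $K$ contains $H_1\times\ldots\times H_{d+1}$ and $L$ is a product of $d$ compact lines, then $C(K)$ does not embed isomorphically into $C(L)$.
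\end{cor}

\begin{mypr}
Otherwise, by Corollary \ref{pibase}, $\ci(L)$ contains the closure of a nonempty open box in $H_1\times\ldots\times H_{d+1}$. This closure has free dimension greater than $d$, a contradiction.
\end{mypr}

This applies, for instance, to powers of the split interval. For products of separable compact lines, results of this type are due to Michalak \cite{Mi20}.

\section{Calibers and Corson compacta}

A family of functions is {\em point-countable} if at each point only countably many of them are nonzero. A compact space is {\em Corson compact} if its points are separated by a point-countable family of continuous real functions. Such spaces are countably tight, and their class is stable under closed subspaces, finite sums, finite products and continuous images; see \cite{AMN} and \cite{MPZ}.

We say that a compact space $F$ has {\em Corson height at most $n$} if there are closed sets $\emptyset=F_0\sub\ldots\sub F_n=F$ such that all compact subsets of the differences $F_k\sm F_{k-1}$ are Corson compact. This property passes to closed subspaces. Theorem \ref{main} immediately gives the following.

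\begin{cor}\label{height}
If $L$ is Corson compact and $C(K)$ embeds into $C(L)$ with distortion less than $n+1$, then $K$ has Corson height at most $n$.
\end{cor}

A family of measurable sets is {\em centered} for a given measure if all its finite intersections have positive measure. We say that $\omega_1$ is a {\em precaliber of measures} if, in every probability space, each $\omega_1$-sequence of sets of positive measure has an uncountable centered subsequence. This is true under MA$(\omega_1)$ and false under CH, see \cite{DP04}. When it is true, the space $K$ in Corollary \ref{height} is itself Corson compact, see \cite{AMN} and \cite{MPZ}. When it is false, Corollary \ref{height} has the following converse.

\begin{thm}\label{conv}
Assume that $\omega_1$ is not a precaliber of measures. For a zero-dimensional compact space $F$ of weight at most $\omega_1$ the following are equivalent:
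\begin{enumerate}
\item[(i)] $F$ has finite Corson height;
\item[(ii)] there are a compact space $K\supseteq F$ and a Corson compactum $L$ such that $C(K)$ is isomorphic to $C(L)$;
\item[(iii)] there are a compact space $K\supseteq F$ and a Corson compactum $L$ such that $C(K)$ embeds isomorphically into $C(L)$.
\end{enumerate}
\end{thm}

Clearly (ii) implies (iii), and (iii) implies (i) by Corollary \ref{height}. The remaining implication is proved in section 5.

\begin{cor}
Assume that $\omega_1$ is not a precaliber of measures. An ordinal interval $[0,\alpha]$ satisfies condition (ii) of Theorem \ref{conv} if and only if $\alpha<\omega_1^{\,\omega}$ (ordinal exponentiation).
\end{cor}

\begin{mypr}
Consider the derivative that removes from a compact space all points having a Corson compact neighbourhood. The Corson height is at most $n$ exactly when the $n$-th derivative is empty. Every neighbourhood of a nonzero multiple of $\omega_1$ contains a copy of $[0,\omega_1]$, which is not countably tight. All other ordinals have countable neighbourhoods. By induction, the $n$-th derivative of $[0,\alpha]$ consists of the nonzero multiples of $\omega_1^{\,n}$. So $[0,\alpha]$ has finite Corson height if and only if $\alpha<\omega_1^{\,\omega}$, and then its weight is at most $\omega_1$. Now apply Corollary \ref{height} and Theorem \ref{conv}.
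\end{mypr}

We shall need two auxiliary facts. The first is a variant of the usual construction of a Corson compactum carrying a measure with nonseparable support, cf.\ \cite{AMN} and \cite{KM95}. Let
\[\DD=\{0\}\cup\{2^{-j}:j\in\omega\}.\]
We identify subsets of $\omega_1$ with points of $2^{\omega_1}$. For $w\in\DD^{\omega_1}$ and $u\sub\omega_1$, the point $w\cdot u$ is obtained from $w$ by putting $0$ at all coordinates outside $u$.

\begin{lem}\label{omega}
If $\omega_1$ is not a precaliber of measures, then there are a compact set $\Omega\sub\DD^{\omega_1}$ and $\mu\in P(\Omega)$ such that
\begin{enumerate}
\item[(i)] every $w\in\Omega$ has only countably many nonzero coordinates;
\item[(ii)] $w\cdot u\in\Omega$ whenever $w\in\Omega$ and $u\sub\omega_1$;
\item[(iii)] $\mu\{w:w_\xi>0\}=1$ for every $\xi<\omega_1$.
\end{enumerate}
\end{lem}

\begin{mypr}
Let $(E_\xi)_{\xi<\omega_1}$ be a sequence of sets of positive measure with no uncountable centered subsequence. Let $\Omega_0$ consist of those $a\sub\omega_1$ for which $(E_\xi)_{\xi\in a}$ is centered. Then $\Omega_0$ is a closed hereditary family of countable sets. The joint distribution of the indicators of the sets $E_\xi$ defines a measure $\mu_0\in P(2^{\omega_1})$. It is carried by $\Omega_0$, since the complement of $\Omega_0$ is a union of clopen null sets.

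Map $(a_j)_{j\in\omega}\in\Omega_0^\omega$ to the point $w$ given by $w_\xi=\max\{2^{-j}:\xi\in a_j\}$, where $\max\emptyset=0$. This mapping is continuous. Let $\Omega$ be its range and let $\mu$ be the image of the product measure $\mu_0^\omega$. Conditions (i) and (ii) are clear. Condition (iii) holds because the events $\xi\in a_j$, $j\in\omega$, are independent and have the same positive probability.
\end{mypr}

\begin{lem}\label{onepoint}
Let $(h_\xi)$ be a point-countable family of nonnegative continuous functions on a compact space, and let $O=\bigcup_\xi\{h_\xi>0\}$. If every compact subset of $O$ is Corson compact, then so is the one-point compactification of $O$.
\end{lem}

\begin{mypr}
For every $\xi$ and $j\ge1$ take a point-countable separating family of continuous functions on $\{h_\xi\ge1/j\}$ that includes the constant $1$. Multiply its members by $h_\xi-1/j$ and extend them by zero. All the functions so obtained form a point-countable separating family of continuous functions on $O\cup\{\infty\}$.
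\end{mypr}

\section{Proof of Theorem \ref{conv}}

We fix $\Omega$ and $\mu$ from Lemma \ref{omega}; note that $\Omega$ is Corson compact. Let $\CC$ be the class of Banach spaces isomorphic to complemented subspaces of spaces $C(L)$ with $L$ Corson compact. It is stable under finite direct sums and complemented subspaces.

It is enough to find a compact space $K\supseteq F$ with $C(K)\in\CC$. Indeed, suppose that $C(K)$ is complemented in $C(L_1)$, where $L_1$ is Corson compact. The one-point compactification $L$ of $\omega\times L_1$ is Corson compact too. The $c_0$-sum of copies of $C(L_1)$ absorbs $C(K)$ as a direct summand, by Pe\l czy\'nski's decomposition argument. So $C(L)$ is isomorphic to $C(K)\oplus C(L)=C(K\sqcup L)$.

We argue by induction on the length $n$ of a chain $\emptyset=F_0\sub\ldots\sub F_n=F$ witnessing the Corson height. If $n=1$, we take $K=F$. Let $n\ge2$; we may assume that $F_1\ne\emptyset$.

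The plan is to enlarge $F$ by random approximations of its points. The enlarged lower part will have Corson height at most $n-1$, and averaging will give an extension operator from it. (Measures on a remainder are used in a similar way in \cite{DP17}.) The functions vanishing on the lower part will form a space from $\CC$.

We use repeatedly the fact that a continuous function on a closed subset of a Cantor cube depends on countably many coordinates.

\medskip\noindent{\bf (1) Coordinates.}
List the clopen subsets of $F$ as $(U_\xi)_{\xi<\omega_1}$, with $U_0=F$, and identify $x\in F$ with $\{\xi:x\in U_\xi\}$. Thus $F\sub2^{\omega_1}$. Put
\[I_k=\{\xi:U_\xi\cap F_k=\emptyset\},\qquad I=I_{n-1}.\]
A point $x\in F$ lies in $F_k$ if and only if $x\cap I_k=\emptyset$. For $u\sub\omega_1\sm I$ let $\lev(u)$ be the least $k\ge1$ such that $u\cap I_k=\emptyset$.

For each $\gamma<\omega_1$ fix an injection $e_\gamma:\gamma\to\omega$ and put
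\[\ell_\gamma(u)=\max\{2^{-e_\gamma(\eta)}:\eta\in u\cap\gamma\}.\]
The function $\ell_\gamma:2^{\omega_1}\to\DD$ is continuous, and it vanishes exactly when $u\cap\gamma=\emptyset$.

\medskip\noindent{\bf (2) Claim.}
{\em There are a closed unbounded set $\Gamma\sub\omega_1$ containing $0$ and functions $g_\gamma$, $\gamma\in\omega_1\sm I$, with the following properties. Write $\ol\gamma=\max\{\delta\in\Gamma:\delta\le\gamma\}$. Then $g_\gamma:2^{\ol\gamma}\to2$ is continuous on each of the sets
\[N_k=\{u\sub\ol\gamma\sm I:\lev(u)=k\},\quad 1\le k\le n-1,\]
and every $x\in F_{n-1}$ satisfies $g_\gamma(x\cap\ol\gamma)=x(\gamma)$ for all sufficiently large $\gamma\notin I$.}
\medskip

For $1\le k\le n-1$ choose a dense subset $\{q_{k,\eta}:\eta<\omega_1\}$ of $F_k$, and let $Z_{k,\delta}$ be the closure of $\{q_{k,\eta}:\eta<\delta\}$. For $\xi\in I_{k-1}$ the set $U=U_\xi\cap F_k$ is clopen in $F_k$ and Corson compact. Such sets cover $F_k\sm F_{k-1}$. By countable tightness, each point of $F_k\sm F_{k-1}$ therefore lies in $Z_{k,\delta}$ for all large $\delta$.

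Let $(h_\zeta)_{\zeta<\omega_1}$ be a point-countable separating family of continuous functions on $U$. For a closed unbounded set of ordinals $\delta$, the functions $h_\zeta$ with $\zeta<\delta$ depend only on coordinates below $\delta$, while those with $\zeta\ge\delta$ vanish at all $q_{k,\eta}\in U$ with $\eta<\delta$. For such $\delta$ the mapping $x\mapsto x\cap\delta$ is one-to-one on $U\cap Z_{k,\delta}$. A diagonal intersection gives $\Gamma$ such that this holds for all $\delta\in\Gamma$, all $k$ and all $\xi\in I_{k-1}\cap\delta$.

Fix $\gamma\notin I$ and $k$, and consider the mapping $x\mapsto x\cap\ol\gamma$ on the compact set $Z_{k,\ol\gamma}$. It is one-to-one on the preimage of $N_k$. Indeed, two points with the same image in $N_k$ lie in a common $U_\xi$ with $\xi\in I_{k-1}\cap\ol\gamma$ (for $k=1$ take $\xi=0$). So it maps this preimage homeomorphically onto a closed subset of $N_k$. On that subset define $g_\gamma(x\cap\ol\gamma)=x(\gamma)$, and extend $g_\gamma$ continuously over the zero-dimensional separable metrizable space $N_k$. Put $g_\gamma=0$ on sets meeting $I$.

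If $x\in F_k\sm F_{k-1}$, then $x\in Z_{k,\ol\gamma}$ and $\lev(x\cap\ol\gamma)=k$ for all large $\gamma$. This proves the claim.

\medskip\noindent{\bf (3) Predicted values.}
For $\gamma\notin I$ and $u\sub\omega_1$ we put
\begin{align*}
\rho_\gamma(u)&=\min\{\ell_\gamma((u\btu x)\cap\ol\gamma):x\in F\},\\
u^\gamma&=\{\eta\in u\cap\ol\gamma:2^{-e_\gamma(\eta)}\ge\rho_\gamma(u)\},\\
d_\gamma(u)&=g_\gamma(u^\gamma).
\end{align*}
For $\gamma\in I$ we put $d_\gamma=0$. All these objects depend only on $u\cap\gamma$.

The function $\rho_\gamma:2^{\omega_1}\to\DD$ is continuous and vanishes on $F$. If $u\notin F$, then $\rho_\gamma(u)>0$ for all large $\gamma\notin I$. The mapping $u\mapsto u^\gamma$ is continuous, and it is locally constant on $\{\rho_\gamma>0\}$. For $\gamma\notin I$ we get:
\begin{enumerate}
\item[(D1)] $d_\gamma$ is locally constant on the open set $\{\rho_\gamma>0\}$;
\item[(D2)] $d_\gamma$ is continuous on $\{u:u\cap\ol\gamma\in N_k\}$, for each $k\le n-1$.
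\end{enumerate}
It suffices to check (D2) at a point $u_0$ with $\rho_\gamma(u_0)=0$, where $u_0^\gamma=u_0\cap\ol\gamma\in N_k$. If $u\cap\ol\gamma\in N_k$, then $u^\gamma$ misses $I_k$. If moreover $k\ge2$ and $u$ is close to $u_0$, then $u^\gamma$ meets $I_{k-1}$. So $u^\gamma\in N_k$ for $u$ near $u_0$, and we use the continuity of $g_\gamma$ on $N_k$.

Let
\[\Sigma=\{u\sub\omega_1\sm I:\ u(\gamma)=d_\gamma(u)\mbox{ for all but countably many }\gamma\}.\]
By (2) we have $F_{n-1}\sub\Sigma$.

\medskip\noindent{\bf (4) Claim.}
{\em Every compact set $G\sub\Sigma$ has Corson height at most $n-1$.}
\medskip

Put $G_0=\emptyset$ and $G_k=\{u\in G:u\cap I_k=\emptyset\}$ for $1\le k\le n-1$. Given a compact subset of $G_k\sm G_{k-1}$, there is $\beta\in\Gamma$ such that $\lev(u\cap\beta)=k$ for all its points $u$. By (D2), the functions $u\mapsto u(\gamma)-d_\gamma(u)$, $\gamma\ge\beta$, are continuous on this subset. Together with the coordinates below $\beta$ they form a point-countable family. This family separates points, as one sees by looking at the first coordinate where two points differ.

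\medskip\noindent{\bf (5) Outcomes.}
Let $p,u\sub\omega_1$ and $w,v,r\in\Omega$. We define
\begin{align*}
a_\gamma&=\tfrac32\max(v_\gamma,\ell_\gamma(u\cap I)),& b_\gamma&=\max(w_\gamma,\ell_\gamma(u\btu p))&&\mbox{for }\gamma\in I,\\
a_\gamma&=\tfrac32\max(r_\gamma,\ell_\gamma(u\cap I)),& b_\gamma&=\min(\rho_\gamma(u),\ell_\gamma(u\btu p))&&\mbox{for }\gamma\notin I.
\end{align*}
The factor $3/2$ ensures that $a_\gamma=b_\gamma$ only when both numbers are zero. We call $u$ an {\em outcome} of $(p,w,v,r)$ if $u\cap I\sub p$ and, for every $\gamma$,
\[(*)\qquad a_\gamma>b_\gamma\ \Rightarrow\ u(\gamma)=p(\gamma),\qquad a_\gamma<b_\gamma\ \Rightarrow\ u(\gamma)=d_\gamma(u).\]
Thus at each coordinate $u$ either copies $p$ or takes the predicted value. We call $u$ a {\em lower outcome} of $(p,r)$ if $u\cap I=\emptyset$ and $(*)$ holds for all $\gamma\notin I$.

Since $a_\gamma,b_\gamma$ and $d_\gamma(u)$ involve only $u\cap\gamma$, outcomes and lower outcomes always exist, by recursion. By (D1), the failure of $(*)$ is an open condition, so both relations are closed. The coordinates of $w$ and $v$ outside $p\cap I$ play no role. For $\beta<\omega_1$ put
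\[\Omega_\beta=\{v\in\Omega:v_\gamma>0\mbox{ for all }\gamma<\beta\};\]
then $\mu(\Omega_\beta)=1$. We record four properties.
\begin{enumerate}
\item[(O1)] If $r\in\Omega_\beta$, then all lower outcomes of $(p,r)$ agree below $\beta$. If in addition $v\in\Omega_\beta$ or $w\in\Omega_\beta$, then all outcomes of $(p,w,v,r)$ agree below $\beta$.
\item[(O2)] The set $p$ is an outcome of $(p,0,v,r)$. If $p\cap I=\emptyset$, then $p$ is a lower outcome of $(p,r)$.
\item[(O3)] A lower outcome of $(p,r)$ is an outcome of $(p,w,0,r)$ for every $w$. Any outcome disjoint from $I$ is a lower outcome.
\item[(O4)] A lower outcome $u$ of $(p,r)$ either equals $p$ or belongs to $\Sigma$.
\end{enumerate}
For (O1) note that $a_\gamma\ne b_\gamma$ at all the relevant coordinates below $\beta$. Properties (O2) and (O3) are immediate from the definitions. To check (O4), suppose that $u\ne p$. If $u\in F$, then $u\in F_{n-1}\sub\Sigma$. If $u\notin F$, then $a_\gamma=0<b_\gamma$ for all large $\gamma\notin I$, so again $u\in\Sigma$.

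\medskip\noindent{\bf (6) The space $K$.}
Consider the compact sets
\begin{align*}
R&=\{(x,w,v,r,u):x\in F\mbox{ and $u$ is an outcome of }(x,w,v,r)\},\\
X&=\{(x,u):(x,w,v,r,u)\in R\mbox{ for some }w,v,r\},\\
X_0&=\{(x,u)\in X:u\cap I=\emptyset\}.
\end{align*}
Let $H$ and $H_0$ be the projections of $X$ and $X_0$ onto the second coordinate. By (O3) and (O4) we have $H_0\sub\Sigma$. Let $G$ be the set of all lower outcomes of pairs $(p,r)\in H\times\Omega$. Then $G$ is compact, and $H_0\sub G\sub\Sigma$ by (O2) and (O4). By (4) and the inductive assumption, there is a compact space $K'\supseteq G$ with $C(K')\in\CC$.

We obtain $K$ by attaching $X$ to $K'$ along the mapping $X_0\ni(x,u)\mapsto u$. By (O2), $(x,x)\in X$ for every $x\in F$, and $x\mapsto(x,x)$ induces an embedding of $F$ into $K$.

Let $h\in C(K')$, and choose $\beta$ such that $h_{|G}$ depends only on coordinates below $\beta$. For $p\in H$ and $r\in\Omega_\beta$, by (O1) the function $h$ has the same value $h[p,r]$ at all lower outcomes of $(p,r)$. The relation of being a lower outcome is closed, so $h[p,r]$ is continuous on $H\times\Omega'$ for every compact $\Omega'\sub\Omega_\beta$. By regularity of $\mu$, the function
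\[\widehat h(p)=\int h[p,r]\dd\mu(r)\]
is a uniform limit of continuous functions on $H$. It does not depend on $\beta$, it is linear in $h$, and $\|\widehat h\|\le\|h\|$. By (O2), $\widehat h=h$ on $H_0$.

Thus $h$ and $(x,u)\mapsto\widehat h(u)$ together define a continuous function on $K$. This gives a bounded linear extension operator from $C(K')$ to $C(K)$. Hence $C(K)$ is isomorphic to $C(K')\oplus\AAA$, where
\[\AAA=\{f\in C(X):f=0\mbox{ on }X_0\}.\]
It remains to prove that $\AAA\in\CC$. To this end we define
\begin{align*}
Y&=\{(x,w)\in F\times\Omega:w=w\cdot(x\cap I)\},\\
\BB&=\{g\in C(Y):g(x,0)=0\mbox{ for all }x\in F\},\\
\AAA_1&=\{f\in\AAA:f(x,x)=0\mbox{ for all }x\in F\}.
\end{align*}

\medskip\noindent{\bf (7) Claim.}
{\em The space $\AAA$ is isomorphic to a complemented subspace of $\BB\oplus\AAA_1$.}
\medskip

Let $f\in\AAA$ depend only on coordinates below $\beta$. If $r\in\Omega_\beta$ and one of $w,v$ lies in $\Omega_\beta$, we write $f[x,w,v,r]$ for the common value of $f(x,u)$ over all outcomes $u$ of $(x,w,v,r)$. For $x\in F$ and $w\in\Omega$ put
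\[Sf(x,w)=f(x,x)-\iint\big(f[x,w,v,r]-f[x,v,w,r]\big)\dd\mu(v)\dd\mu(r).\]
As in (6), the integrand is continuous on $F\times\Omega\times\Omega'\times\Omega'$ for every compact $\Omega'\sub\Omega_\beta$. So $Sf$ is continuous, $S$ is linear, and $\|S\|\le3$. Moreover $Sf(x,w)=Sf(x,w\cdot(x\cap I))$.

For $v,r\in\Omega_\beta$ we have $f[x,0,v,r]=f(x,x)$ by (O2), and $f[x,v,0,r]=0$ by (O3). Hence $Sf(x,0)=0$, and after restriction to $Y$ we may treat $S$ as an operator $\AAA\to\BB$. The integrand is antisymmetric in $w$ and $v$. Fubini's theorem on the compact sets $(\Omega')^3$, followed by a passage to the limit, gives
\[\int Sf(x,w\cdot(x\cap I))\dd\mu(w)=\int Sf(x,w)\dd\mu(w)=f(x,x).\]

For $g\in\BB$ and $(x,u)\in X$ put
\[Qg(x,u)=\int g(x,w\cdot(u\cap I))\dd\mu(w).\]
This makes sense because $u\cap I\sub x$. The function $Qg$ is continuous and vanishes on $X_0$, so $Q:\BB\to\AAA$ is a bounded operator. We have just seen that $QSf(x,x)=f(x,x)$, that is, $f-QSf\in\AAA_1$. Therefore $f\mapsto(Sf,f-QSf)$ maps $\AAA$ into $\BB\oplus\AAA_1$, and it has the bounded left inverse $(g,f_1)\mapsto Qg+f_1$.

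\medskip\noindent{\bf (8) Claim.}
{\em Both $\BB$ and $\AAA_1$ belong to $\CC$.}
\medskip

We have $\BB=C_0(O)$, where $O=\{(x,w)\in Y:w\ne0\}$. The set $O$ is the union of the cozero sets of the point-countable family of functions $w_\xi$. The first projection of a compact subset of $O$ is a compact subset of $F\sm F_{n-1}$. So every compact subset of $O$ lies in a product of two Corson compacta. By Lemma \ref{onepoint}, the one-point compactification of $O$ is Corson compact, and $\BB\in\CC$.

Similarly $\AAA_1=C_0(U)$, where
\[U=\{(x,u)\in X:u\cap I\ne\emptyset,\ u\ne x\}.\]
Consider on $R$ the point-countable family of continuous functions
\[h_\xi=(w_\xi+v_\xi)\cdot\ell_{\xi+1}(u\cap I),\quad\xi<\omega_1,\]
and let $O'=\bigcup_\xi\{h_\xi>0\}$.

Given a compact subset of $O'$, there is $\beta$ such that $u\cap I\cap\beta\ne\emptyset$ at all its points. The corresponding points $x$ then form a compact subset $F'$ of $F\sm F_{n-1}$. Also $a_\gamma>0$ for $\gamma\ge\beta$, so $(*)$ determines $u$ from $(x,w,v,r,u\cap\beta)$. The given set therefore embeds into the Corson compactum $F'\times\Omega^3\times2^\beta$. By Lemma \ref{onepoint}, the one-point compactification of $O'$ is Corson compact.

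We now check that $O'$ contains every point $(x,w,v,r,u)\in R$ with $(x,u)\in U$. Let $\eta=\min(u\cap I)$. If $v_\eta>0$, then $h_\eta>0$. Otherwise $a_\eta=0$, and since $u(\eta)\ne d_\eta(u)$, condition $(*)$ forces $b_\eta=0$. So $u$ and $x$ agree below $\eta$, and they also agree at $\eta$. Hence $\xi=\min(u\btu x)$ is greater than $\eta$, and $a_\xi>0$. As $u(\xi)\ne x(\xi)$, we must have $b_\xi>a_\xi$. But $\ell_\xi(u\btu x)=0$, so $\xi\in I$ and $w_\xi>0$. Thus $h_\xi>0$.

It follows that the projection $R\to X$ induces a continuous mapping of the one-point compactification of $O'$ onto that of $U$. The latter is therefore Corson compact, and $\AAA_1\in\CC$.

\medskip
By (7) and (8) we have $\AAA\in\CC$, so $C(K)\in\CC$ by (6). This completes the induction and the proof of Theorem \ref{conv}.\hfill$\diamondsuit$

\end{document}
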